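\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\shadj}{\operatorname{\bf Adj}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wt}{\widetilde}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Disjoint tubes and the higher homotopy groups of shrinking adjunction spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

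\begin{abstract}
Let $Y$ be formed by attaching a shrinking sequence of sequentially $(n-1)$-connected, $\pi_n$-residual spaces $A_j$ to a one-dimensional Peano continuum $X$. Brazas proved that $\pi_n(Y)$ embeds in $\prod_{j\in\bbn}\prod_{\pi_1(X)}\pi_n(A_j)$ for $n\geq 2$. We give a short proof of this theorem and of his description of the image. All factors of an $n$-loop are moved at once along disjoint tubes in $I^{n+1}$, and the space between the tubes is filled in using the fact that dendrites are absolute retracts. This replaces the infinite cube shuffle and the recursive deformations over arcs and dendrites in the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Few higher homotopy groups of locally complicated spaces have been computed. Curtis and Fort \cite{CF} showed that one-dimensional continua are aspherical, and Eda and Kawamura \cite{EK} showed that the $n$-dimensional Hawaiian earring $\bbh_n$ has $\pi_n(\bbh_n)\cong\bbz^{\bbn}$ for $n\geq2$. In \cite{Bseq}, Brazas combined the two settings. He studied the \textit{shrinking adjunction space} $\shadj(X,x_j,A_j,a_j)$, in which based spaces $(A_j,a_j)$ of diminishing size are attached to a core $X$ at points $x_j$. These points may repeat or be dense. His main result, which he later applied to shrinking wedges of non-simply connected complexes \cite{Bwedge}, is the following.

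\begin{theorem}[Brazas]\label{cwthm}
Suppose that $n\geq 2$, that $X$ is a one-dimensional Peano continuum with basepoint $y_0$, and that every $A_j$ is an $(n-1)$-connected CW-complex. Put $Y=\shadj(X,x_j,A_j,a_j)$. A choice of paths $\beta_j$ in $X$ from $y_0$ to $x_j$ determines an injective homomorphism
\[\Phi:\pi_n(Y)\to\prod_{j\in\bbn}\bigoplus_{\pi_1(X)}\pi_n(A_j)\ \leq\ \prod_{j\in\bbn}\prod_{\pi_1(X)}\pi_n(A_j).\]
\end{theorem}

The strongest form of the result \cite[\S6.3]{Bseq} asks only that each $A_j$ be a Hausdorff space which is sequentially $(n-1)$-connected and $\pi_n$-residual at $a_j$. That is the form we prove (Theorem \ref{main} and Corollary \ref{covercor}). We also recover the description of the image of $\Phi$ (Theorem \ref{image}).

The only earlier proof we know is the one in \cite{Bseq}. It breaks an $n$-loop into infinitely many factors, lifts it to a generalized universal covering space, collects the factors that belong to the same copy of $A_j$, and contracts them. We keep this plan. Nearly all of the difficulty is in the collecting step. In \cite{Bseq}, that step begins with the infinite cube shuffle of \cite{EK,Bshuffle}, which is extended to iterated adjunction spaces. An infinite recursion over the dyadic rationals then handles an arc, and a second infinite recursion over the arcs of a dendrite handles the general case. We replace all of this by two observations.
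\begin{enumerate}
\item Any two maps from a totally disconnected compact metric space to $I^n$ are joined by a homotopy whose intermediate stages are injective (Lemma \ref{position}). Applied to a compactification of the set of factors, this gives disjoint tubes along which all the factors can travel simultaneously.
\item Between the tubes, the homotopy need not be constructed at all. Its values in the core are prescribed on a closed set, and they extend because a dendrite is an absolute retract (Theorem \ref{tubes}).
\end{enumerate}

The contribution of this paper is Theorem \ref{tubes} and its use in the collecting step. The definitions and the results on $\Phi$ are due to Brazas, and Lemma \ref{factor} is a variant of his $n$-loop factorization lemma \cite[\S4.1]{Bseq}, proved by the same induction over skeleta. Lemma \ref{position} is a general position argument that uses the Eckmann--Hilton device \cite{EH} of moving one coordinate at a time; we claim no priority for it.

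No result of \cite{Bseq,Bshuffle,EK} is assumed. Beyond standard topology, we use two published facts: the extension property of dendrites (Theorem \ref{borsuk}) and the generalized universal covering of $X$ (Theorem \ref{fz}). Sections \ref{secprelim} and \ref{secadj} fix terminology and give one continuity criterion. Sections \ref{secfactor} and \ref{sectubes} construct the factors and the tubes, and Section \ref{secmain} completes the proof.

\section{Infinite families of maps}\label{secprelim}

Spaces are Hausdorff, maps are continuous, $I=[0,1]$, and $n\geq2$. An \textit{$n$-loop} in $(Y,y_0)$ is a map $(I^n,\partial I^n)\to(Y,y_0)$, and homotopies of $n$-loops are relative to $\partial I^n$. We write $|\cdot|$ for the maximum norm on $\bbr^n$ and call its closed balls \textit{cubes}. A family of points $\{p_k\}$ is \textit{discrete} if each $p_k$ has a neighborhood containing no $p_l$ with $l\neq k$.

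\subsection{Supports and clustering}

\begin{definition}
Let $(A,a)$ be a based space. The \textit{support} of a function $\phi:Z\to A$ is $\phi^{-1}(A\setminus\{a\})$; no closure is taken. The \textit{piece} of $\phi$ on $O\subseteq Z$ is the function $Z\to A$ that equals $\phi$ on $O$ and $a$ elsewhere. A family of maps into $A$ \textit{clusters} at $a$ if each neighborhood of $a$ contains the images of all but finitely many members.
\end{definition}

\begin{lemma}\label{pieces}
Let $\{O_k\}$ be pairwise disjoint open subsets of a compact space $Z$, and let $\phi:Z\to A$ be a function supported in $\bigcup_kO_k$. Then $\phi$ is continuous if and only if its pieces $\phi_k$ on the sets $O_k$ are continuous and cluster at $a$.
\end{lemma}

\begin{proof}
On $O_k$ we have $\phi=\phi_k$, and the other pieces are constant. So continuity is in question only at points outside $\bigcup_kO_k$, where all these functions take the value $a$. For an open neighborhood $V$ of $a$, the set $F=\phi^{-1}(A\setminus V)$ is partitioned by the relatively open sets $F_k=F\cap O_k=\phi_k^{-1}(A\setminus V)$. If $\phi$ is continuous, then $F$ is compact, so the $F_k$ are closed and almost all empty. Conversely, if the $F_k$ are closed and almost all empty, then $F$ is closed. This proves both implications.
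\end{proof}

\subsection{Sequential connectedness}

\begin{definition}[{\cite[\S2.4]{Bseq}}]
A based space $(A,a)$ is \textit{$\pi_m$-residual} if every sequence of null-homotopic based maps $S^m\to A$ that clusters at $a$ admits based null-homotopies that cluster at $a$. It is \textit{sequentially $m$-connected} if, for $0\leq i\leq m$, every sequence of based maps $S^i\to A$ that clusters at $a$ admits based null-homotopies that cluster at $a$.
\end{definition}

Padding with constant maps shows that these conditions also apply to finite families. In particular, a sequentially $m$-connected space is $m$-connected. It is clearly also $\pi_m$-residual.

\begin{example}\label{cw}
A point $a$ of a CW-complex $A$ has a neighborhood that deforms to $a$ with $a$ fixed (see the proof of \cite[Proposition A.4]{Hatcher}). Given a family of based maps $S^m\to A$ that clusters at $a$, this deformation contracts all but finitely many members. The resulting null-homotopies cluster at $a$, by compactness of $I$. Hence $(A,a)$ is $\pi_m$-residual for all $m$, and it is sequentially $(n-1)$-connected if it is $(n-1)$-connected.
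\end{example}

\section{Shrinking adjunction spaces}\label{secadj}

\begin{definition}[{\cite[\S3.1]{Bseq}}]
Given points $x_j\in X$ and based spaces $(A_j,a_j)$ for $j\in\bbn$, form $Y_i$ from the disjoint union of $X,A_1,\dots,A_i$ by identifying $a_j$ with $x_j$ for $j\leq i$. Set
\[Y=\shadj(X,x_j,A_j,a_j)=\varprojlim_i Y_i,\]
where the bonding map $Y_{i+1}\to Y_i$ collapses $A_{i+1}$ to $x_{i+1}$.
\end{definition}

As a set, $Y=X\cup\bigcup_jA_j$. The retraction $r:Y\to X$ collapses every $A_j$ to $x_j$, and the retraction $r_j:Y\to A_j$ sends everything outside $A_j$ to $a_j$. The next lemma establishes the continuity of every homotopy in $Y$ that we construct.

\begin{lemma}[Continuity criterion]\label{criterion}
Let $\{O_k\}$ be pairwise disjoint open subsets of a compact space $Z$. Suppose that a function $f:Z\to Y$ sends each $O_k$ into some $A_{j(k)}$ and the rest of $Z$ into $X$. Let $f_k$ be the piece of $r_{j(k)}f$ on $O_k$. Then $f$ is continuous if and only if $rf$ and all $f_k$ are continuous and, for each $j$, the family $\{f_k\mid j(k)=j\}$ clusters at $a_j$.
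\end{lemma}

\begin{proof}
The map $(r,r_1,\dots,r_i):Y_i\to X\times A_1\times\dots\times A_i$ is injective, and it is a closed embedding on each of $X,A_1,\dots,A_i$. It is therefore an embedding. Thus $f$ is continuous exactly when $rf$ and all $r_jf$ are. Apply Lemma \ref{pieces} to each $r_jf$.
\end{proof}

\section{Infinite factorization}\label{secfactor}

We first concentrate an $n$-loop near a discrete set. It matters that this set is chosen before its neighborhood is.

\begin{lemma}[Factorization]\label{factor}
Let $(A,a)$ be sequentially $(n-1)$-connected, and let $f:I^n\to A$ be a map supported in an open set $U\subseteq(0,1)^n$. There is a countable discrete set $P\subseteq U$ with the following property. For every open set $O\supseteq P$, there is a homotopy supported in $U\times I$ from $f$ to a map supported in $O$.
\end{lemma}

\begin{proof}
Choose a locally finite triangulation of $U$, and let $P$ be the set of barycenters of its $n$-simplices. For an open neighborhood $V$ of $a$, the set $f^{-1}(A\setminus V)$ is a compact subset of $U$ and so meets only finitely many simplices. Hence the restrictions of $f$ to the simplices cluster at $a$.

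By induction on $m=\dim\sigma$, we construct homotopies $H_\sigma:\sigma\times I\to A$ that start at $f|_\sigma$, are compatible on faces, cluster at $a$, and end at the constant map $a$ when $m<n$. For an $m$-simplex $\sigma$, define $b_\sigma$ on the $m$-sphere $\partial(\sigma\times I)$ to be $f$ on $\sigma\times\{0\}$, to be $a$ on $\sigma\times\{1\}$, and to be $H_\tau$ on $\tau\times I$ for each proper face $\tau$. Each $\tau$ is a face of only finitely many simplices, so the maps $b_\sigma$ cluster at $a$.

If $m<n$, sequential $(n-1)$-connectedness provides extensions $H_\sigma$ of the $b_\sigma$ that cluster at $a$. If $m=n$, choose a small concentric simplex $\sigma'\subseteq O\cap\inte\sigma$. Removing $\inte\sigma'\times\{1\}$ from $\partial(\sigma\times I)$ leaves an $n$-cell, which is a retract of $\sigma\times I$ by the Tietze theorem. Let $H_\sigma$ be such a retraction followed by $b_\sigma$. These maps cluster at $a$, and $H_\sigma(\cdot,1)$ is supported in $\sigma'$.

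Let $H$ equal $H_\sigma$ on each $\sigma\times I$ and $a$ outside $U\times I$. It is continuous on $U\times I$ by local finiteness. It is continuous at the other points because, for $V$ as above, $H^{-1}(A\setminus V)$ is a finite union of compact sets.
\end{proof}

\section{Disjoint tubes over a dendrite}\label{sectubes}

\subsection{Moving a totally disconnected set}

The finite Eckmann--Hilton argument begins by shrinking cubes until their projections to one axis are disjoint. As Brazas notes in \cite{Bshuffle}, this can be impossible for infinitely many cubes. For points of a totally disconnected compact set, however, disjoint projections can be obtained by an arbitrarily small perturbation.

\begin{lemma}\label{position}
Let $K$ be a totally disconnected compact metric space. Any two maps $h_0,h_1:K\to I^n$ are joined by a homotopy $h_t$ such that, for $0<t<1$, the map $h_t$ is injective and has image in $(0,1)^n$.
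\end{lemma}

\begin{proof}
Since $K$ embeds in the Cantor set, we may assume $K\subseteq I$. Every map $K\to I$ is uniformly approximated by locally constant maps $s:K\to(0,1)$. Such an $s$ takes finitely many values, so $c\mapsto s(c)+\eta c$ is an injection into $(0,1)$ for all small $\eta>0$. Hence there are maps $u_i:K\to(0,1)^n$, $i\in\bbz$, each of whose coordinates is injective, which converge uniformly to $h_0$ as $i\to-\infty$ and to $h_1$ as $i\to+\infty$.

Deform $u_i$ to $u_{i+1}$ by two linear moves: change the first coordinate, and then change the others. The second coordinate is injective during the first move, and the first coordinate is injective during the second. Choose an increasing sequence $(t_i)_{i\in\bbz}$ with limits $0$ and $1$, and perform the $i$-th deformation during $[t_i,t_{i+1}]$. This deformation stays within $\sup_K|u_{i+1}-u_i|$ of $u_i$, so the resulting homotopy extends continuously to $t=0,1$ by $h_0$ and $h_1$.
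\end{proof}

\subsection{Filling in between the tubes}

A \textit{dendrite} is a Peano continuum containing no simple closed curve. Dendrites are absolute retracts, a classical fact which we use in the following form.

\begin{theorem}[{Borsuk \cite[Chapter V]{Borsuk}}]\label{borsuk}
Every map from a closed subset of a compact metric space to a dendrite extends over the whole space.
\end{theorem}

\begin{theorem}[Disjoint tubes]\label{tubes}
Let $g$ be an $n$-loop in a dendrite $D$, and let $\{p_k\}$ and $\{p_k'\}$ be discrete families in $(0,1)^n$ indexed by $N\subseteq\bbn$. Suppose that, for each $k$, the map $g$ takes a single value on some neighborhood of $\{p_k,p'_k\}$. Then there are paths $\alpha_k$ from $p_k$ to $p_k'$, numbers $\epsilon_k>0$, and a homotopy $G:I^n\times I\to D$ of $n$-loops from $g$ to itself, such that the tubes
\[E_k=\{(x,t)\in\bbr^n\times I\mid |x-\alpha_k(t)|\leq\epsilon_k\}\]
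are pairwise disjoint subsets of $(0,1)^n\times I$ and $G$ is constant on each of them.
\end{theorem}

\begin{proof}
Take a continuous surjection $\gamma$ from the Cantor set $C$ onto $I^n\times I^n$, and choose $c_k\in C$ with $\gamma(c_k)=(p_k,p_k')$. Identify $k\in N$ with $(c_k,1/k)$, and let $K$ be the closure of $N$ in $C\times\{0,1,\frac12,\frac13,\dots\}$. Then $K$ is compact and totally disconnected, and $N$ is a dense set of isolated points of $K$. The two components of $\gamma$ give maps $h_0,h_1:K\to I^n$ with $h_0(k)=p_k$ and $h_1(k)=p_k'$. By density, $gh_0=gh_1$; call this map $e:K\to D$. Take $h_t$ from Lemma \ref{position} and put $\alpha_k(t)=h_t(k)$.

For every $k\in N$ and $t\in I$, the point $h_t(k)$ lies outside $h_t(K\setminus\{k\})\cup\partial I^n$. For $0<t<1$ this is the choice of $h_t$. For $t=0,1$ it follows from discreteness, since $N\setminus\{k\}$ is dense in $K\setminus\{k\}$. As $K\setminus\{k\}$ and $I$ are compact, we can choose $0<\epsilon_k<1/k$ so that
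\begin{equation}\label{far}
\operatorname{dist}\big(h_t(k),\,h_t(K\setminus\{k\})\cup\partial I^n\big)>2\epsilon_k\quad\text{for all }t\in I,
\end{equation}
and so that $g=e(k)$ on the cubes of radius $\epsilon_k$ about $p_k$ and $p_k'$. Put $\epsilon_c=0$ for $c\in K\setminus N$. Then $c\mapsto\epsilon_c$ is continuous on $K$. For all $c\in K$, let
\[E_c=\{(x,t)\in\bbr^n\times I\mid |x-h_t(c)|\leq\epsilon_c\}.\]
These sets lie in $I^n\times I$ and have two properties.
\begin{enumerate}[(a)]
\item If $(x,t)\in E_c\cap\partial(I^n\times I)$, then $t\in\{0,1\}$ and $g(x)=e(c)$. This follows from the choice of $\epsilon_c$ when $c\in N$, and from $x=h_t(c)$ when $c\notin N$.
\item If $(x,t)\in E_c\cap E_{c'}$ with $c\neq c'$, then $c,c'\notin N$ and $t\in\{0,1\}$. Indeed, $|h_t(c)-h_t(c')|\leq2\max(\epsilon_c,\epsilon_{c'})$, so \eqref{far} forces both radii to vanish. Then $h_t(c)=h_t(c')$, so $t\in\{0,1\}$.
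\end{enumerate}
Thus the tubes $E_k$, $k\in N$, are pairwise disjoint, and the rules
\[G(x,t)=g(x)\ \text{ on }\partial(I^n\times I),\qquad G(x,t)=e(c)\ \text{ on }E_c\quad(c\in K)\]
are consistent. The graph of the function they define is compact. It is the union of the graph over $\partial(I^n\times I)$ and the image of the compact set $\{(c,x,t)\mid (x,t)\in E_c\}$ under $(c,x,t)\mapsto(x,t,e(c))$. So this function is continuous and has closed domain, and Theorem \ref{borsuk} extends it over $I^n\times I$.
\end{proof}

\section{Generalized covering spaces and the homomorphism $\Phi$}\label{secmain}

From now on, $X$ is a one-dimensional Peano continuum, $y_0\in X$, and $Y=\shadj(X,x_j,A_j,a_j)$.

\subsection{The definition of $\Phi$}

Let $\tX$ be the set of path-homotopy classes of paths in $X$ that start at $y_0$. It is based at the class $\wt y_0$ of the constant path, and $q:\tX\to X$ is the endpoint map. We give $\tX$ the \textit{whisker topology}, whose basic open sets are $\{[\alpha\cdot\delta]\mid\delta(I)\subseteq V\}$ for $V$ an open neighborhood of $\alpha(1)$.

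\begin{theorem}[Fischer--Zastrow \cite{FZ}]\label{fz}
The space $\tX$ is metrizable, simply connected and locally path connected, and it contains no simple closed curve. If $Z$ is path connected and locally path connected, then every map $(Z,z)\to(X,q(\xi))$ that is trivial on $\pi_1$ has a unique lift $(Z,z)\to(\tX,\xi)$.
\end{theorem}

A map with this lifting property and a simply connected, locally path-connected domain is called a \textit{generalized universal covering}. By uniqueness, a lift of a constant path is constant. Since $\partial I^n$ is path connected, $n$-loops in $(X,y_0)$ and their homotopies therefore lift to $n$-loops in $(\tX,\wt y_0)$ and their homotopies.

Let $\Lambda$ be the set of pairs $\lambda=(j,\xi)$ with $j\in\bbn$ and $\xi\in q^{-1}(x_j)$. Given an $n$-loop $f$ in $(Y,y_0)$, let $g$ be the lift of $rf$, and put
\[U_j=f^{-1}(A_j\setminus\{a_j\}),\qquad U_\lambda=U_j\cap g^{-1}(\xi).\]
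Since $qg$ is constant on the open set $U_j\subseteq(0,1)^n$, the map $g$ is locally constant there. So the sets $U_{j,\xi}$ are open and partition $U_j$. Let $f_\lambda$ be the piece of $r_jf$ on $U_\lambda$. By Lemma \ref{pieces},
\begin{equation}\label{cluster}
\text{for each $j$, the $f_{j,\xi}$ are $n$-loops in $A_j$ that cluster at $a_j$.}
\end{equation}
The same construction applies to homotopies, and it respects concatenation. We obtain a homomorphism
\[\Phi:\pi_n(Y,y_0)\to\prod_{j\in\bbn}\ \prod_{\xi\in q^{-1}(x_j)}\pi_n(A_j,a_j),\qquad\Phi([f])=([f_\lambda])_{\lambda\in\Lambda}.\]
A path $\beta_j$ from $y_0$ to $x_j$ identifies $\pi_1(X,y_0)$ with $q^{-1}(x_j)$ by $[\alpha]\mapsto[\alpha\cdot\beta_j]$.

\subsection{The main result: injectivity}

\begin{theorem}\label{main}
If every $(A_j,a_j)$ is sequentially $(n-1)$-connected and $\pi_n$-residual, then
\begin{enumerate}
\item $\pi_m(Y,y_0)=0$ for $2\leq m\leq n-1$,
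\item $\Phi$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
For $2\leq m\leq n-1$, the hypotheses hold with $m$ in place of $n$, and $\pi_m(A_j)=0$. So (1) follows from (2).

For (2), suppose $\Phi([f])=0$, and keep the notation above. The Peano continuum $D=g(I^n)\subseteq\tX$ is a dendrite. We consider only the countably many $\lambda$ with $U_\lambda\neq\emptyset$. For each of them, choose a cube $R_\lambda\subseteq U_\lambda$, and let $T_\lambda(x)=s_\lambda x+v_\lambda$, with $0<s_\lambda<1$, be the homothety taking $I^n$ onto $R_\lambda$. The aim is to move all of $f_\lambda$ into $R_\lambda$, where there is room to contract it.

Apply Lemma \ref{factor} to each pair $(r_jf,U_j)$, and list the points of the resulting discrete sets as $\{p_k\}$. Define $\lambda(k)=(j(k),\xi(k))$ by $p_k\in U_{\lambda(k)}$, and put $p_k'=T_{\lambda(k)}(p_k)$. The sets $U_\lambda$ are open and disjoint, so both $\{p_k\}$ and $\{p_k'\}$ are discrete. Moreover $g=\xi(k)$ on $U_{\lambda(k)}$, which contains $p_k$ and $p_k'$. Theorem \ref{tubes} now provides $\alpha_k$, $\epsilon_k$ and $G$. After decreasing the radii, we may assume that the disjoint open sets $O_k=\{x\mid|x-p_k|<\epsilon_k\}$ satisfy $O_k\subseteq U_{\lambda(k)}$.

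\smallskip
\textit{Step 1: factor.} Lemma \ref{factor} gives a homotopy, supported in $U_j\times I$, from $r_jf$ to a map supported in $\bigcup_{j(k)=j}O_k$. Use it on $U_j\times I$ for every $j$, and leave $f$ unchanged elsewhere. By Lemma \ref{criterion}, this is a homotopy from $f$ to an $n$-loop $f'$ with $rf'=rf=qg$.

Let $\phi_k$ be the piece of $r_{j(k)}f'$ on $O_k$, extended to $\bbr^n$ by the value $a_{j(k)}$. By Lemma \ref{pieces}, the $\phi_k$ are continuous, and those with $j(k)=j$ cluster at $a_j$. The $n$-loop $f'_\lambda$ equals $\phi_k$ on $O_k$ when $\lambda(k)=\lambda$, and it takes the base value elsewhere.

\smallskip
\textit{Step 2: collect.} Define maps $\psi_k:I^n\times I\to A_{j(k)}$ by
\[\psi_k(x,t)=\phi_k\left(p_k+\frac{x-\alpha_k(t)}{1-t+ts_{\lambda(k)}}\right).\]
The denominator lies in $(0,1]$, so $\psi_k$ is supported in the open tube $W_k=\{(x,t)\mid|x-\alpha_k(t)|<\epsilon_k\}$. Let $F:I^n\times I\to Y$ equal $\psi_k$ on $W_k$ and $qG$ elsewhere. On $W_k$ we have $qG=qg(p_k)=x_{j(k)}$, and therefore $rF=qG$. Also, the image of $\psi_k$ lies in that of $\phi_k$. By Lemma \ref{criterion}, $F$ is a homotopy of $n$-loops.

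Since $\psi_k(x,0)=\phi_k(x)$ and $\psi_k(x,1)=\phi_k(T_{\lambda(k)}^{-1}x)$, the homotopy $F$ runs from $f'$ to the $n$-loop
\[f''=\begin{cases}f'_\lambda\circ T_\lambda^{-1}&\text{on }R_\lambda,\\ qg&\text{elsewhere.}\end{cases}\]

\smallskip
\textit{Step 3: contract.} Each $f'_\lambda$ is null-homotopic, because $\Phi([f'])=\Phi([f])=0$. By \eqref{cluster} for $f'$ and the $\pi_n$-residual property, there are null-homotopies $H_\lambda$ of the $f'_\lambda$ such that, for each $j$, the $H_{j,\xi}$ cluster at $a_j$. Put $H(x,t)=H_\lambda(T_\lambda^{-1}x,t)$ for $x\in\inte R_\lambda$, and $H(x,t)=qg(x)$ otherwise. Then $rH(x,t)=qg(x)$ everywhere, and Lemma \ref{criterion} shows that $H$ is a homotopy from $f''$ to $qg$. Finally, $g$ is null-homotopic in $D$ by Theorem \ref{borsuk}. Hence $[f]=0$.
\end{proof}

In \cite[\S6.3]{Bseq}, the result is phrased in terms of the generalized universal covering of $Y$. The proof above does not need that space, but the translation is short. We use the same pullback construction as \cite{Bseq}.

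\begin{corollary}\label{covercor}
Under the hypotheses of Theorem \ref{main}, there is a generalized universal covering $p:\tY\to Y$, whose underlying set consists of $\tX$ with a copy $\mca_\lambda$ of $A_j$ attached at $\xi$ for each $\lambda=(j,\xi)\in\Lambda$. The homomorphism $\wt\Phi:\pi_n(\tY)\to\prod_{\lambda}\pi_n(\mca_\lambda)$ given by collapsing onto the sets $\mca_\lambda$ is injective.
\end{corollary}

\begin{proof}
Let $\ell$ be a loop in $(Y,y_0)$. Its restrictions to the closures of the components of $\ell^{-1}(A_j\setminus\{a_j\})$ are loops that cluster at $a_j$, by Lemma \ref{pieces}. As $n\geq2$, they have null-homotopies that cluster at $a_j$. Lemma \ref{criterion} assembles these into a homotopy $\ell\simeq r\ell$. So $r$ induces an isomorphism on $\pi_1$.

Put $\tY=\{(\xi,y)\in\tX\times Y\mid q(\xi)=r(y)\}$, $p(\xi,y)=y$, and $\mca_\lambda=\{\xi\}\times A_j$. Refine the subspace topology on $\tY$ by declaring path components of open sets to be open. This makes $\tY$ locally path connected without changing which functions from locally path-connected spaces are continuous. The space $\tY$ is path connected, since $\tX$ and the $A_j$ are.

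For a map $\phi$ from a locally path-connected space to $Y$, lifting $\phi$ through $p$ amounts to lifting $r\phi$ through $q$. So $p$ inherits the lifting property of $q$. If $\ell$ is a loop in $\tY$, then $rp\ell$ lifts to a loop in $\tX$ and is null-homotopic. Hence $p\ell$ is null-homotopic, and the null-homotopy lifts. Thus $p$ is a generalized universal covering, which determines it up to equivalence.

Both $p$ and its restrictions $\mca_\lambda\to A_j$ induce isomorphisms on $\pi_n$. The lift of an $n$-loop $f$ is $(g,f)$, and collapsing onto $\mca_\lambda$ turns it into $(\xi,f_\lambda)$. So these isomorphisms identify $\wt\Phi$ with $\Phi$.
\end{proof}

\subsection{The image of $\Phi$ and examples}

The description of the image in \cite[\S6.4]{Bseq} follows from the same tools.

\begin{theorem}\label{image}
An element $(\omega_\lambda)_{\lambda\in\Lambda}$ lies in the image of $\Phi$ if and only if
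\begin{enumerate}
\item the set $S=\{\xi\mid\omega_{j,\xi}\neq0\text{ for some }j\}$ has compact closure in $\tX$,
\item for each $j$, the non-zero $\omega_{j,\xi}$ form a countable family and have representatives that cluster at $a_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Phi([f])$, we have $S\subseteq g(I^n)$, only countably many $U_\lambda$ are non-empty, and \eqref{cluster} holds. So the conditions are necessary.

Conversely, list the indices of the non-zero coordinates as $(j(k),\xi(k))$, and choose representatives $\phi_k$ as in (2). The compact set $S'=\overline S\cup\{\wt y_0\}$ is a continuous image of the middle-third Cantor set. By compactness and local path connectedness, sufficiently close points of $S'$ are joined by uniformly small paths in $\tX$. Filling in the gaps of the Cantor set therefore gives a path through all of $S'$, whose image is a dendrite $D$.

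Take a Cantor set $C\subseteq(0,1)^n$, a continuous surjection $\gamma:C\to S'$, and points $c_k\in\gamma^{-1}(\xi(k))$. As $C$ is nowhere dense, we can inductively choose disjoint cubes $R_k\subseteq(0,1)^n\setminus C$ with $R_k$ inside the $1/k$-neighborhood of $c_k$. The function equal to $\gamma$ on $C$, to $\xi(k)$ on $R_k$, and to $\wt y_0$ on $\partial I^n$ is continuous and has closed domain. By Theorem \ref{borsuk}, it extends to an $n$-loop $g$ in $D$. Let $f$ be a rescaled copy of $\phi_k$ on $R_k$ and be $qg$ elsewhere. Then $f$ is continuous by Lemma \ref{criterion}, and $\Phi([f])=(\omega_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cwthm}]
By Example \ref{cw}, Theorem \ref{main} applies. The same example and \eqref{cluster} show that, for each $j$, only finitely many $[f_{j,\xi}]$ are non-zero. The paths $\beta_j$ identify the fibers $q^{-1}(x_j)$ with $\pi_1(X)$.
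\end{proof}

\begin{example}
Take $X=\bbh_1$ and attach spheres $A_j=S^n$ at its wedge point. We recover Brazas's computation of $\pi_n(\bbh_1\vee\bbh_n)$. It is the group of those elements of $\prod_{j\in\bbn}\bigoplus_{\pi_1(\bbh_1)}\bbz$ whose non-zero coordinates lie over a subset of $\pi_1(\bbh_1)$ with compact closure in the whisker topology.
\end{example}

\begin{remark}
If $X$ is a dendrite or a point, we may take $\tX=X$. Each $j$ then has a single index $\lambda$, so Step 3 does not need the $\pi_n$-residual property, and both conditions of Theorem \ref{image} are automatic. Hence $\pi_n(Y)\cong\prod_j\pi_n(A_j)$ whenever the $A_j$ are sequentially $(n-1)$-connected. This gives the computation for dendrite cores in \cite[\S5.2]{Bseq} and, as a special case, the isomorphism $\pi_n(\bbh_n)\cong\bbz^{\bbn}$ of \cite{EK}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Borsuk} K. Borsuk, \textit{Theory of Retracts}, Monografie Matematyczne 44, PWN, Warsaw, 1967.

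\bibitem{Bshuffle} J. Brazas, \textit{The infinitary $n$-cube shuffle}, arXiv:2006.08738 (2020).

\bibitem{Bseq} J. Brazas, \textit{Sequential $n$-connectedness and infinite factorization in higher homotopy groups}, arXiv:2103.13456 (2021).

\bibitem{Bwedge} J. Brazas, \textit{Homotopy groups of shrinking wedges of non-simply connected CW-complexes}, arXiv:2204.03751 (2022).

\bibitem{CF} M.L. Curtis, M.K. Fort, Jr., \textit{Homotopy groups of one-dimensional spaces}, Proc. Amer. Math. Soc. 8 (1957), 577--579.

\bibitem{EH} B. Eckmann, P.J. Hilton, \textit{Group-like structures in general categories I}, Math. Ann. 145 (1962), 227--255.

\bibitem{EK} K. Eda, K. Kawamura, \textit{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem{FZ} H. Fischer, A. Zastrow, \textit{Generalized universal covering spaces and the shape group}, Fund. Math. 197 (2007), 167--196.

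\bibitem{Hatcher} A. Hatcher, \textit{Algebraic Topology}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
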